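\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sM}{\mathcal{M}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\fas}{fas}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\net}{net}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Breaking the $1/\log n$ Barrier for Maximum Acyclic Subgraph}
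\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized polynomial-time algorithm for Maximum Acyclic Subgraph with approximation ratio $\frac12+\Omega\big((\log n)^{-2/3}(\log\log n)^{-4/3}\big)$. This improves the ratio $\frac12+\Omega(1/\log n)$ obtained by Charikar, Makarychev and Makarychev in 2007. The result follows from a tradeoff for nearly acyclic digraphs: if some ordering satisfies a $1-\eps$ fraction of the arcs, where $\eps\ge 1/\log^2 n$, we find one that satisfies a $\frac12+\Omega\big(1/(\sqrt{\eps}\log^2(1/\eps)\log n)\big)$ fraction. The algorithm rounds a semidefinite relaxation of the rank decomposition, a tool recently used by Yu to refute random ordering CSPs.
\end{abstract}

\section{Introduction}

In the Maximum Acyclic Subgraph problem (MAS), we are given a weighted digraph on $n$ vertices and must order the vertices so that as much weight as possible points forward. It is the simplest ordering constraint satisfaction problem. Its complement, Minimum Feedback Arc Set, is on Karp's list of NP-complete problems \cite{Kar72}.

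A random ordering satisfies half of the weight in expectation, which gives approximation ratio $1/2$. How far an efficient algorithm can go beyond this ratio is a long-standing question.

\paragraph{Beating the Random Ordering.}
Berger and Shor \cite{BS90} obtained ratio $\frac12+\Omega(1/\sqrt{\Delta})$ on unweighted digraphs of maximum degree $\Delta$. For general digraphs, the $O(\log n\log\log n)$-approximation for Minimum Feedback Arc Set \cite{Sey95,ENSS98} yields ratio $\frac12+\Omega(1/(\log n\log\log n))$. Charikar, Makarychev and Makarychev \cite{CMM07} showed how to satisfy a $\frac12+\Omega(\delta/\log n)$ fraction of the weight when the optimum is $\frac12+\delta$. This gives ratio $\frac12+\Omega(1/\log n)$, which to our knowledge is still the best polynomial-time guarantee; see \cite{KS26} for a recent account.

In the other direction, no constant ratio above $1/2$ is achievable in polynomial time if the Unique Games Conjecture holds and $\mathrm{P}\neq\mathrm{NP}$ \cite{GMR08,GHMRC11}. A proof of that conjecture was recently announced \cite{OAI26}. What remains of the question is therefore the size of the term added to $1/2$.

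\paragraph{Nearly Acyclic Instances.}
The ratio is governed by instances with optimum $1-\eps$ for small $\eps$, since on the others the random ordering already does better than ratio $1/2$. The algorithm of \cite{ENSS98} satisfies a $1-O(\eps\log n\log\log n)$ fraction of the weight, and Makarychev \cite{Mak26} builds on it to approximate many nearly satisfiable ordering CSPs. This guarantee is empty once $\eps\ge 1/\log n$. In that range the known advantage over $1/2$ is the $\Omega(1/\log n)$ of \cite{CMM07}, which does not improve as $\eps$ decreases.

There is a structural reason for the logarithm. The algorithm of \cite{CMM07} takes its advantage from the net flow between one pair of vertex sets. The same paper constructs acyclic digraphs in which every such flow is an $O(1/\log n)$ fraction of the weight.

\paragraph{Rank Decomposition and Graph Partitioning.}
In his work on refuting random ordering CSPs, Yu \cite[Section 4.2.1]{Yu26} writes the rank of each variable in binary and expands a comparison according to the first digit in which two ranks differ. Each of the $\log n$ resulting levels has bounded norm, so that tools for Boolean variables apply to it. He also uses the fact that coarsening the ranks produces buckets of equal size \cite[Section 4.3]{Yu26}. Dyadic decompositions of an order have a longer history, for example in the analysis of quadratic residue tournaments \cite[Section 9.1]{AS16}.

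Separately, Arora, Barak and Steurer \cite{ABS15} showed that a graph with many small Laplacian eigenvalues has a small set with a small boundary. Graph decompositions of this kind underlie subexponential-time algorithms for Unique Games \cite{ABS15} and linear programs that beat the random assignment for Max-Cut \cite{HST20}.

\subsection{Our Contribution}

We address the following question.

\begin{question}
Is $\frac12+\Theta(1/\log n)$ the best approximation ratio for MAS that can be achieved in polynomial time?
\end{question}

The answer is no: the exponent of $\log n$ can be lowered from $1$ to $2/3+o(1)$ (Theorem~\ref{thm:ratio}). We obtain this from a guarantee for nearly acyclic digraphs that improves as $\eps$ decreases (Theorem~\ref{thm:tradeoff}).

The idea is to keep only the first $\ell\approx\sqrt{\eps}\log n$ levels of the rank decomposition, and to relax them jointly in one semidefinite program. If these levels separate noticeably more arcs than the backward arcs can account for, then one of them yields a partition whose net flow is about a $1/\ell$ fraction of the weight it cuts. If they do not, then the $2^\ell$ buckets are nearly disconnected from each other. This forces many small eigenvalues, and hence a very sparse cut. In both cases we split the graph and recurse with new ranks. An entropy argument shows that the sparse cuts together remove at most a quarter of the weight. The loss is thus about $\ell$ instead of $\log n$.

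\section{Preliminaries}

\subsection{Notations}

We write $[k]=\{1,\dots,k\}$, and $\ln$ is the natural logarithm. The indicator of an event is $\one\{\cdot\}$, and $i=\sqrt{-1}$. For a Hermitian matrix $M$, we write $M\succeq0$ if $M$ is positive semidefinite, and $\|M\|$ for its spectral norm. The identity matrix is $I$. For a distribution $\mu$ on a finite set, $\|f\|_\mu^2=\sum_v\mu(v)f(v)^2$.

\subsection{Probability and Matrix Tools}

We use three classical facts.

\begin{fact}[Sheppard's Formula]\label{fact:sheppard}
If $X,Y$ are jointly Gaussian, each standard, with $\EE[XY]=c$, then $\EE[\sgn X\sgn Y]=\frac2\pi\arcsin c$. Equivalently, $\Pr(\sgn X\ne\sgn Y)=\frac1\pi\arccos c$.
\end{fact}

\begin{fact}[Schur Product Theorem]\label{fact:schur}
The entrywise product of two Hermitian positive semidefinite matrices is positive semidefinite.
\end{fact}

\begin{fact}\label{fact:metzler}
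If $H$ is a real matrix whose off-diagonal entries are nonpositive, then $e^{-tH}$ has nonnegative entries for all $t\ge0$.
\end{fact}

\subsection{Maximum Acyclic Subgraph}

An instance is a loopless digraph $G=(V,E)$ on $n\ge2$ vertices, with positive rational arc weights that sum to $1$.

\begin{definition}[Value and Advantage]
For an ordering $\pi$ of $V$, the value $\val(G;\pi)$ is the total weight of the arcs $(u,v)$ such that $u$ precedes $v$. The advantage $\adv(G;\pi)=2\val(G;\pi)-1$ is the forward weight minus the backward weight. We put $\val(G)=\max_\pi\val(G;\pi)$.
\end{definition}

For $U\subseteq V$, let $w(U)$ be the total weight of the arcs of the induced subgraph $G[U]$. Let $\fas(U)$ be the least backward weight of an ordering of $G[U]$, so that $\fas(V)=1-\val(G)$.

Suppose $w(U)>0$. When $U$ is clear, $\EE_e$ and $\Pr_e$ refer to an arc $e=(u,v)$ of $G[U]$ drawn with probability proportional to its weight. We let $\mu=\mu_U$ be the distribution of a uniformly random endpoint of $e$. For a partition of $U$, we let $\cut(\cdot)$ be the probability that the endpoints of $e$ lie in different parts, and we abbreviate $\cut(S)=\cut(S,U\setminus S)$. For disjoint $S,T\subseteq U$, the net flow is
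\[
\net(S,T)=\Pr_e(u\in S,\,v\in T)-\Pr_e(u\in T,\,v\in S).
\]

\subsection{Degree Entropy}

The progress of the recursion will be measured by the following potential.

\begin{definition}[Degree Entropy]
For $U\subseteq V$ with $w(U)>0$, let $\Phi(U)=w(U)\sum_{v\in U}\mu_U(v)\ln(1/\mu_U(v))$, where terms with $\mu_U(v)=0$ are zero. If $w(U)=0$, let $\Phi(U)=0$.
\end{definition}

Thus $\Phi\ge0$ and $\Phi(V)\le\ln n$. Deleting isolated vertices of $G[U]$ does not change $\Phi(U)$.

\begin{lemma}\label{lem:entropy}
If $w(U)>0$ and $U_1,\dots,U_k$ partition $U$, then
\[
\Phi(U)-\sum_{j=1}^k\Phi(U_j)\ge w(U)\sum_{j=1}^k\mu_U(U_j)\ln\frac1{\mu_U(U_j)}.
\]
\end{lemma}

\begin{proof}
For a nonnegative vector $d$ with coordinate sum $|d|$, let $F(d)=\sum_vd_v\ln(|d|/d_v)$. This function is continuous. It is nondecreasing in each coordinate, because $\partial F/\partial d_v=\ln(|d|/d_v)\ge0$ when $d_v>0$.

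Let $d_v$ be half the weighted degree of $v$ in $G[U]$, counting arcs in both directions. Then $\Phi(U)=F(d)$. Degrees in $G[U_j]$ are no larger than in $G[U]$, so $\Phi(U_j)\le F(d|_{U_j})$. Finally, $F(d)-\sum_jF(d|_{U_j})$ equals the right-hand side of the claim.
\end{proof}

\section{Main Results}

\subsection{Algorithm for Nearly Acyclic Digraphs}

Our first result is a tradeoff between the distance from acyclicity and the advantage that we can find.

\begin{theorem}[Ordering Nearly Acyclic Digraphs]\label{thm:tradeoff}
There are an absolute constant $c>0$ and a randomized algorithm with the following properties. Given an instance $G$ and a parameter $0<\eps\le10^{-7}$, the algorithm runs in time polynomial in the input size and $1/\eps$, and outputs an ordering $\pi$ with $\val(G;\pi)\ge\frac12$. If $\val(G)\ge1-\eps$, then with probability at least $1-2^{-n}$,
\[
\val(G;\pi)\ge\frac12+\frac{c}{\ln^2(1/\eps)\,\big(1+\sqrt\eps\,\ln n\big)}.
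\]
\end{theorem}

\begin{remark}
For $\eps\ge1/\ln^2n$, the advantage exceeds the $\Omega(1/\log n)$ of \cite{CMM07} by a factor of order $1/(\sqrt\eps\ln^2(1/\eps))$, which is unbounded as $\eps\to0$. When $\eps$ is below a small multiple of $1/(\log n\log\log n)$, the algorithm of \cite{ENSS98} is stronger. We do not improve on \cite{CMM07} when the optimum is bounded away from $1$.
\end{remark}

\subsection{Approximation Ratio}

A suitable choice of $\eps$ gives a guarantee for all instances.

\begin{theorem}[Approximating MAS]\label{thm:ratio}
There is a randomized polynomial-time algorithm that, given an instance $G$ on $n$ vertices, outputs with probability at least $1-2^{-n}$ an ordering $\pi$ such that
\[
\val(G;\pi)\ge\left(\frac12+\Omega\left(\frac1{(\log n)^{2/3}(\log\log n)^{4/3}}\right)\right)\val(G).
\]
\end{theorem}

\begin{remark}
Both theorems are unconditional. We prove no matching hardness result, and we do not know whether the exponent $2/3$ is optimal. We have not optimized the constants.
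\end{remark}

\section{Approximation of MAS}

Throughout this section, fix $0<\eta\le10^{-6}$ and set
\begin{equation}\label{eq:params}
\Lambda=\lceil\ln(1/\eta)\rceil,\qquad
\ell=\big\lceil2\cdot10^5\,\Lambda\,(1+\sqrt\eta\,\ln n)\big\rceil,\qquad
\gamma=\frac1{1000\,\ell\Lambda}.
\end{equation}
We will eventually take $\eta=8\eps$. The letter $n$ always denotes the number of vertices of the whole instance. Polynomial time means polynomial in the input size and $1/\eta$.

\subsection{Reduction to Finding One Split}

We first show that it is enough to find one useful partition of a given vertex set. Partitions of two kinds are useful.

\begin{definition}[Oriented and Sparse Splits]\label{def:split}
Let $U\subseteq V$ with $w(U)>0$.
\begin{itemize}
\item An \emph{oriented split} of $U$ is a partition $(S,T,R)$, with $R$ possibly empty, such that
\[
\net(S,T)>\gamma\cdot\cut(S,T,R).
\]
\item A \emph{sparse split} of $U$ is a partition $(S,U\setminus S)$ such that $0<\mu(S)<1$ and
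\[
\cut(S)\le\frac{\mu(S)\ln(1/\mu(S))}{4\ln n}.
\]
\end{itemize}
\end{definition}

A split of either kind has at least two nonempty parts. Sections~\ref{sec:rank}--\ref{sec:finish} prove the next proposition.

\begin{proposition}[Finding One Split]\label{prop:split}
There is a randomized polynomial-time algorithm that takes a nonempty $U\subseteq V$ such that $G[U]$ has no isolated vertices, and does one of the following:
\begin{enumerate}
\item outputs an oriented split of $U$;
\item outputs a sparse split of $U$;
\item reports, correctly, that $\fas(U)>\frac\eta2\,w(U)$;
\item reports failure.
\end{enumerate}
The last outcome has probability at most $4^{-n}$.
\end{proposition}

\begin{proposition}[From Splits to an Ordering]\label{prop:recursion}
Assuming Proposition~\ref{prop:split}, there is a randomized polynomial-time algorithm that always outputs an ordering $\pi$ with $\adv(G;\pi)\ge0$. If $\fas(V)\le\eta/8$, then $\adv(G;\pi)\ge\gamma/2$ with probability at least $1-2^{-n}$.
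\end{proposition}

\begin{proof}
We order a set $U$ recursively, starting with $U=V$. Remove the isolated vertices of $G[U]$ and place them last. If any vertices remain, apply Proposition~\ref{prop:split} to them, and proceed as follows.
\begin{itemize}
\item Given an oriented split, order each part recursively and concatenate the parts in the better of the orders $S,T,R$ and $R,S,T$. The arcs between $R$ and $S\cup T$ contribute opposite amounts to the advantage in these two orders. So the arcs cut by the split contribute at least $w(U)\net(S,T)$, which is at least $\gamma$ times their weight.
\item Given a sparse split, order both parts recursively and concatenate them in the better of the two orders. The arcs cut by the split contribute a nonnegative amount.
\item Otherwise call $U$ \emph{terminal}, and use the better of an arbitrary ordering and its reverse. The arcs of $G[U]$ contribute a nonnegative amount.
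\end{itemize}
Every arc is either cut by exactly one split or contained in exactly one terminal set. Let $W_{\rm or}$, $W_{\rm sp}$ and $W_{\rm term}$ be the total weights of the arcs cut by oriented splits, cut by sparse splits, and contained in terminal sets. Then
\[
W_{\rm or}+W_{\rm sp}+W_{\rm term}=1,\qquad\adv(G;\pi)\ge\gamma W_{\rm or}\ge0.
\]

There are at most $2n$ calls to Proposition~\ref{prop:split}, so some call fails with probability at most $2n\cdot4^{-n}\le2^{-n}$. Suppose that none fails and that $\fas(V)\le\eta/8$.

The terminal sets are disjoint. Restricting an optimal ordering of $V$ to them gives
\[
\frac\eta2W_{\rm term}\le\sum_{U\text{ terminal}}\fas(U)\le\fas(V)\le\frac\eta8,
\]
so $W_{\rm term}\le1/4$.

Next, consider the sum of $\Phi$ over the current sets of the recursion. It starts at $\Phi(V)\le\ln n$ and stays nonnegative. By Lemma~\ref{lem:entropy} it never increases, and a sparse split of $U$ lowers it by at least
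\[
w(U)\,\mu(S)\ln(1/\mu(S))\ge4\ln n\cdot w(U)\cut(S).
\]
Summing over the sparse splits gives $W_{\rm sp}\le1/4$. Hence $W_{\rm or}\ge1/2$, as required.
\end{proof}

\subsection{Rank Decomposition Relaxation}\label{sec:rank}

From now on, fix a nonempty $U$ such that $G[U]$ has no isolated vertices. Then $\mu(v)>0$ for all $v\in U$. Call $v$ \emph{heavy} if $\mu(v)>2^{1-\ell}$, and \emph{light} otherwise.

We adapt the rank decomposition of \cite{Yu26} in three ways. Ranks are weighted by $\mu$, only the first $\ell$ digits are kept, and each level is recorded as a Hermitian matrix. In the program below, $C_r(u,v)$ stands for the event that the ranks of $u$ and $v$ agree in their first $r$ digits. The variable $A_r(u,v)$ stands for the sign of the comparison when it is decided at digit $r$.

\begin{definition}[Rank Decomposition Relaxation]\label{def:sdp}
The variables are real symmetric matrices $C_1,\dots,C_\ell$ and real skew-symmetric matrices $A_1,\dots,A_\ell$, all indexed by $U$. Let $C_0$ be the all-ones matrix. The constraints are the following.
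\begin{enumerate}
\item[(R1)] For each $r\in[\ell]$, the matrix $M_r=C_r+iA_r$ is positive semidefinite and has unit diagonal.
\item[(R2)] For $u\ne v$ and $r\in[\ell]$, we have $|A_r(u,v)|\le C_{r-1}(u,v)-C_r(u,v)$ and $C_\ell(u,v)\ge0$.
\item[(R3)] If $u$ is light, then $\sum_{v\in U}\mu(v)C_\ell(u,v)\le2^{2-\ell}$. If $u$ is heavy, then $C_\ell(u,v)=0$ for all $v\ne u$.
\end{enumerate}
The objective, to be minimized, is $\EE_e\sum_{r=1}^\ell\beta_r(e)$, where for $e=(u,v)$,
\[
\beta_r(e)=\tfrac12\big(C_{r-1}(u,v)-C_r(u,v)-A_r(u,v)\big).
\]
\end{definition}

\begin{lemma}\label{lem:relaxation}
The relaxation has a feasible solution with objective at most $\fas(U)/w(U)$.
\end{lemma}

\begin{proof}
Take an optimal ordering of $G[U]$. Give $v$ the weighted rank
\[
x_v=\mu(\{u:u\text{ precedes }v\})+\tfrac12\mu(v)\in(0,1).
\]
Let $q_r(v)=\lfloor2^rx_v\rfloor$, and let $b_r(v)=q_r(v)-2q_{r-1}(v)\in\{0,1\}$ be the $r$-th binary digit of $x_v$. Set
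\[
C_r(u,v)=\one\{q_r(u)=q_r(v)\},\qquad A_r(u,v)=C_{r-1}(u,v)\,\big(b_r(v)-b_r(u)\big).
\]
This agrees with $C_0$ being the all-ones matrix. We have $|A_r(u,v)|=C_{r-1}(u,v)-C_r(u,v)$, which gives (R2). We also have
\[
M_r(u,v)=\one\{q_{r-1}(u)=q_{r-1}(v)\}\cdot\overline{i^{\,b_r(u)}}\cdot i^{\,b_r(v)}.
\]
So $M_r$ is a Gram matrix of unit vectors, which gives (R1).

For (R3), call a level set of $q_\ell$ a bucket. Let $B$ be a bucket with at least two vertices. Its vertices are consecutive in the ordering; let $a$ be the first and $z$ the last. Since $\frac12(\mu(a)+\mu(z))\le x_z-x_a<2^{-\ell}$,
\[
\mu(B)=x_z-x_a+\tfrac12\big(\mu(a)+\mu(z)\big)<2^{1-\ell}.
\]
Thus a heavy vertex is alone in its bucket, and the bucket of a light vertex has measure at most $2^{1-\ell}$. This gives (R3).

Finally, $\beta_r(u,v)=1$ if $x_u$ and $x_v$ first differ at digit $r$ and $x_u>x_v$, and $\beta_r(u,v)=0$ otherwise. Hence $\sum_r\beta_r(e)\le\one\{e\text{ is backward}\}$.
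\end{proof}

Now consider any feasible solution. For an arc $e=(u,v)$, write
\[
P_r(e)=1-C_r(u,v),\qquad p_r(e)=P_r(e)-P_{r-1}(e),\qquad a_r(e)=A_r(u,v).
\]
By (R2), the following hold on every arc:
\begin{equation}\label{eq:basic}
0=P_0\le P_1\le\dots\le P_\ell\le1,\qquad|a_r|\le p_r\le P_r,\qquad a_r=p_r-2\beta_r,\qquad0\le\beta_r\le p_r.
\end{equation}
The choice between the two kinds of split depends on a single number.

\begin{definition}[Spread]
Let $s(e)=\sqrt{P_\ell(e)+\eta}$. The \emph{spread} of the solution is $\Psi=\EE_e[s(e)]$.
\end{definition}

\subsection{Oriented Splits from Large Spread}\label{sec:oriented}

In this section we prove the following.

\begin{proposition}\label{prop:oriented}
Given a feasible solution with objective at most $\eta$ and spread $\Psi\ge200\sqrt\eta$, we can find an oriented split of $U$ in polynomial time, with probability at least $1-4^{-n}$.
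\end{proposition}

\subsubsection{Quadrant Rounding}

We round a Hermitian matrix with two correlated random hyperplanes, in the style of Goemans and Williamson \cite{GW95}. Hermitian matrices have previously been used to detect net flow between clusters, for example in \cite{LS20}.

\begin{lemma}\label{lem:quadrant}
Let $K\succeq0$ be a Hermitian matrix indexed by $U$, with unit diagonal. We can sample a partition $(S,T,R)$ of $U$ such that for all $u\ne v$,
\begin{align*}
\Pr(u\in S,\,v\in T)-\Pr(u\in T,\,v\in S)&=\frac1{2\pi}\arcsin\big(\Im K(u,v)\big),\\
\Pr(u,v\text{ lie in different parts})&\le\sqrt{2\,(1-\Re K(u,v))}.
\end{align*}
\end{lemma}

\begin{proof}
Since $K\succeq0$, the real symmetric matrix
\[
\begin{pmatrix}\Re K&\Im K\\-\Im K&\Re K\end{pmatrix}
\]
is positive semidefinite. Let $(X,Y)\in\RR^U\times\RR^U$ be a centered Gaussian vector with this covariance. Its law is invariant under the quarter turn $(X,Y)\mapsto(-Y,X)$. Put $v$ in $S$ if $X_v>0$ and $Y_v>0$, in $T$ if $X_v<0$ and $Y_v>0$, and in $R$ otherwise.

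Consider $\Delta=\sgn X_u\sgn Y_v-\sgn Y_u\sgn X_v$. It equals $2$ if the quadrant of $(X_v,Y_v)$ is one step counterclockwise from that of $(X_u,Y_u)$. It equals $-2$ if that quadrant is one step clockwise, and $0$ otherwise. By the invariance,
\[
\EE[\Delta]=8\big(\Pr(u\in S,\,v\in T)-\Pr(u\in T,\,v\in S)\big).
\]
By Fact~\ref{fact:sheppard}, $\EE[\Delta]=\frac4\pi\arcsin(\Im K(u,v))$. This proves the first claim.

If $u$ and $v$ lie in different parts, then $\sgn X_u\ne\sgn X_v$ or $\sgn Y_u\ne\sgn Y_v$. By Fact~\ref{fact:sheppard}, this has probability at most $2\theta/\pi$, where $\theta=\arccos(\Re K(u,v))$. The second claim follows from $1-\cos\theta\ge2\theta^2/\pi^2$, which holds for $\theta\in[0,\pi]$.
\end{proof}

\subsubsection{Amplifying One Level}

Rounding $M_r$ directly may cut an arc with probability of order $\sqrt{P_r}$ while gaining only about $p_r$ on it. To improve this ratio, we first amplify $M_r$. For $r\in[\ell]$ and $m\ge1$, define
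\[
K_{r,m}(u,v)=\frac1{1+m\,(1-M_r(u,v))}=\frac1{1+m}\sum_{k\ge0}\left(\frac m{1+m}\right)^kM_r(u,v)^k.
\]
The series converges because $|M_r(u,v)|\le1$. The matrix $K_{r,m}$ has unit diagonal, and it is positive semidefinite by Fact~\ref{fact:schur}.

Apply Lemma~\ref{lem:quadrant} to $K_{r,m}$. For an arc $e=(u,v)$, let $g_{r,m}(e)$ and $\kappa_{r,m}(e)$ be the left-hand sides of its first and second conclusions.

\begin{lemma}\label{lem:amplify}
On every arc,
\[
g_{r,m}\ge\frac{m\,(p_r-6\beta_r)}{4\pi\,(1+mP_r)^2},\qquad\kappa_{r,m}\le2\sqrt{mP_r}.
\]
\end{lemma}

\begin{proof}
We omit the subscripts and use \eqref{eq:basic} throughout. The entry of $K_{r,m}$ at the arc is $K=1/(1+mP-ima)$. Hence
\[
1-\Re K\le|1-K|=\frac{m\,|P-ia|}{|1+mP-ima|}\le2mP,
\]
which gives the bound on $\kappa$. Next, with $N=(1+mP)^2$,
\[
\Im K=\frac{ma}{N+m^2a^2},\qquad N\le N+m^2a^2\le2N.
\]
If $a\ge0$, then
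\[
\arcsin(\Im K)\ge\Im K\ge\frac{m(p-2\beta)}{2N}\ge\frac{m(p-6\beta)}{2N}.
\]
If $a<0$, then $p<2\beta$ and $|a|=2\beta-p\le\beta$. Since $\arcsin x\ge2x$ on $[-1,0]$,
\[
\arcsin(\Im K)\ge-\frac{2m\beta}N\ge\frac{m(p-6\beta)}{2N}.
\]
Dividing by $2\pi$ finishes the proof.
\end{proof}

Different arcs need different amounts of amplification, so we average over
\[
\sM=\{4^k:k\ge0,\ 4^k\le1/\eta\},
\]
giving $m$ the weight $m^{-1/2}$. Since $\eta\le10^{-6}$, we have $|\sM|\le\Lambda$.

\begin{lemma}\label{lem:phi}
Let $\varphi(P)=\sum_{m\in\sM}\sqrt m/(1+mP)^2$. For all $P\in[0,1]$,
\[
\frac1{8\sqrt{P+\eta}}\le\varphi(P)\le\frac2{\sqrt\eta}.
\]
\end{lemma}

\begin{proof}
The upper bound follows by summing the geometric series $\sum_{m\in\sM}\sqrt m$. For the lower bound, if $P+\eta>1$, then the term $m=1$ is at least $1/4$, which suffices. Otherwise, let $m\in\sM$ be the largest power of $4$ not exceeding $1/(P+\eta)$. Then $\sqrt m\ge1/(2\sqrt{P+\eta})$ and $1+mP\le2$, so this term suffices.
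\end{proof}

\subsubsection{Finishing Proposition~\ref{prop:oriented}}

\begin{proof}[Proof of Proposition~\ref{prop:oriented}]
For $x\ge y>0$ we have $(x-y)/\sqrt x\ge\sqrt x-\sqrt y$. So on every arc the levels telescope:
\[
\sum_{r=1}^\ell\frac{p_r}{\sqrt{P_r+\eta}}\ge\sum_{r=1}^\ell\left(\sqrt{P_r+\eta}-\sqrt{P_{r-1}+\eta}\right)=s-\sqrt\eta.
\]
Combining this with Lemmas~\ref{lem:amplify} and~\ref{lem:phi} and the bound on the objective, we get
\begin{align*}
\sum_{r\in[\ell]}\sum_{m\in\sM}\frac{\EE_e[g_{r,m}]}{\sqrt m}
&\ge\frac1{4\pi}\,\EE_e\sum_{r=1}^\ell\varphi(P_r)\,(p_r-6\beta_r)\\
&\ge\frac1{4\pi}\left(\frac{\Psi-\sqrt\eta}8-\frac{12}{\sqrt\eta}\cdot\eta\right)
=\frac{\Psi-97\sqrt\eta}{32\pi}\ge\frac\Psi{200}.
\end{align*}
The last step uses $\Psi\ge200\sqrt\eta$. On the other hand, $\sqrt{P_r}\le s$, so Lemma~\ref{lem:amplify} gives
\[
\gamma\sum_{r\in[\ell]}\sum_{m\in\sM}\frac{\EE_e[\kappa_{r,m}]}{\sqrt m}\le\gamma\cdot2\ell\Lambda\Psi=\frac\Psi{500}.
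\]
The two bounds differ by $3\Psi/1000\ge\sqrt\eta/2$, and the weights $m^{-1/2}$ sum to at most $2\ell$ over all pairs $(r,m)$. So for some pair, the partition sampled from $K_{r,m}$ satisfies
\[
\EE\big[\net(S,T)-\gamma\cut(S,T,R)\big]=\EE_e[g_{r,m}-\gamma\kappa_{r,m}]\ge\frac{\sqrt\eta}{4\ell}.
\]
The random variable on the left is at most $1$. Hence it is positive with probability at least $\sqrt\eta/(4\ell)$, and in that case the partition is an oriented split.

We draw $\lceil8n\ell/\sqrt\eta\rceil$ independent partitions for every pair $(r,m)$ and test each one. The probability that none is an oriented split is at most $e^{-2n}\le4^{-n}$.
\end{proof}

\subsection{Sparse Splits from Small Spread}\label{sec:sparse}

We now treat the complementary case.

\begin{proposition}\label{prop:sparse}
Given a feasible solution with spread $\Psi\le200\sqrt\eta$, we can find a sparse split of $U$ in deterministic polynomial time.
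\end{proposition}

For $f:U\to\RR$, define the quadratic form
\[
Q(f)=\EE_{e=(u,v)}\left[\frac{(f(u)-f(v))^2}{s(e)}+s(e)\,\frac{f(u)^2+f(v)^2}2\right].
\]
For $s>0$ we have $|x^2-y^2|\le(x-y)^2/s+s(x+y)^2/4$, and $(x+y)^2/4\le(x^2+y^2)/2$. Therefore
\begin{equation}\label{eq:tv}
\EE_e\big|f(u)^2-f(v)^2\big|\le Q(f).
\end{equation}

Let $D$ be the diagonal matrix with entries $\mu(v)$. Let $H\succeq0$ be the real symmetric matrix with $y^\top Hy=Q(D^{-1/2}y)$ for all $y$. The matrix of $Q$ is a weighted graph Laplacian plus a nonnegative diagonal matrix. So the off-diagonal entries of $H$ are nonpositive, and the vector $H\sqrt\mu$ is entrywise nonnegative.

\subsubsection{Counting Small Eigenvalues}

This is the step that uses the bound (R3) on the bucket sizes.

\begin{lemma}\label{lem:rank}
If $\Psi\le1/2$, then $H$ has at least $2^{\ell-4}$ eigenvalues in $[0,12\Psi]$, counted with multiplicity.
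\end{lemma}

\begin{proof}
The matrix $C_\ell=\Re M_\ell$ is positive semidefinite, so we can write $C_\ell=\sum_kf_kf_k^\top$. Let $\rho=D^{1/2}C_\ell D^{1/2}$. Since $C_\ell$ has unit diagonal and $P_\ell\le s^2$,
\[
\tr(H\rho)=\sum_kQ(f_k)=\EE_e\left[\frac{2P_\ell(e)}{s(e)}+s(e)\right]\le3\Psi.
\]

By (R3), every arc with a heavy endpoint has $P_\ell=1$, and hence $s\ge1$. The heavy vertices therefore have total measure at most $\Psi\le1/2$. Also by (R3), $\rho$ is block diagonal with respect to the light and heavy vertices. Let $\rho'$ be its light block, padded with zeros. Then $0\preceq\rho'\preceq\rho$ and $\tr\rho'\ge1/2$.

The light block of $\rho$ is similar to the light block of $C_\ell D$. The latter has nonnegative entries by (R2), and row sums at most $2^{2-\ell}$ by (R3). Hence $\|\rho'\|\le2^{2-\ell}$.

Let $\Pi$ be the projection onto the eigenspaces of $H$ with eigenvalue at most $12\Psi$. Since $I-\Pi\preceq H/(12\Psi)$,
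\[
\tr\big((I-\Pi)\rho'\big)\le\frac{\tr(H\rho)}{12\Psi}\le\frac14.
\]
It follows that $\frac14\le\tr(\Pi\rho')\le2^{2-\ell}\rank\Pi$.
\end{proof}

\subsubsection{Heat Kernel Rounding}

Let $Z(t)=\tr e^{-tH}$. The next lemma is a continuous-time form of the trace argument of \cite{ABS15}.

\begin{lemma}\label{lem:heat}
For any $t\ge0$, we can find a nonempty $S\subseteq U$ such that
\[
\mu(S)\le\frac4{Z(t)},\qquad\frac{\cut(S)}{\mu(S)}\le-\frac{2Z'(t)}{Z(t)}.
\]
\end{lemma}

\begin{proof}
Write $Z=Z(t)$ and $Z'=Z'(t)$. For $a\in U$, let $f_a$ be column $a$ of $D^{-1/2}e^{-tH/2}$. By Fact~\ref{fact:metzler}, $f_a\ge0$. We have
\[
\sum_a\|f_a\|_\mu^2=Z,\qquad\sum_aQ(f_a)=\tr(He^{-tH})=-Z'.
\]
The derivative of $e^{-\tau H}\sqrt\mu$ in $\tau$ is $-e^{-\tau H}H\sqrt\mu$, which is entrywise nonpositive. Hence
\begin{equation}\label{eq:l1}
\sum_v\mu(v)f_a(v)=\big(e^{-tH/2}\sqrt\mu\big)(a)\le\sqrt{\mu(a)}.
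\end{equation}

Let $\theta_a=Z\sqrt{\mu(a)}/4$ and $\tilde f_a=\max\{f_a-\theta_a,0\}$. By \eqref{eq:l1} and Markov's inequality, the support of $\tilde f_a$ has measure at most $4/Z$. Truncation increases neither term of $Q$, so $Q(\tilde f_a)\le Q(f_a)$. Pointwise we have $\tilde f_a^2\ge f_a^2-2\theta_af_a$, so \eqref{eq:l1} also gives
\[
\sum_a\|\tilde f_a\|_\mu^2\ge Z-2\sum_a\theta_a\sqrt{\mu(a)}=\frac Z2.
\]
Consequently, some nonzero $f=\tilde f_a$ satisfies $Q(f)\le(-2Z'/Z)\|f\|_\mu^2$.

Consider the level sets $S_\tau=\{v:f(v)^2>\tau\}$ for $\tau\ge0$. By \eqref{eq:tv},
\[
\int_0^\infty\cut(S_\tau)\,d\tau=\EE_e\big|f(u)^2-f(v)^2\big|\le Q(f),\qquad\int_0^\infty\mu(S_\tau)\,d\tau=\|f\|_\mu^2.
\]
So some nonempty level set has the required ratio, and it lies in the support of $f$. We find it by trying the at most $n^2$ nonempty level sets of the functions $\tilde f_a$.
\end{proof}

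\subsubsection{Finishing Proposition~\ref{prop:sparse}}

It remains to choose $t$. The choice resembles the choice of radius in Seymour's region growing argument \cite{Sey95}.

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Set $\lambda=2400\sqrt\eta$ and $t^*=\ell/(4\lambda)$, and let $h(t)=\ln(Z(t)/4)$. The function $h$ is nonincreasing. It is convex, being the logarithm of a sum of exponentials, and $h(0)\le\ln n$.

We have $\Psi\le200\sqrt\eta\le1/2$ and $12\Psi\le\lambda$. So Lemma~\ref{lem:rank} gives $Z(t^*)\ge2^{\ell-4}e^{-\lambda t^*}$. As $\ell\ge22$,
\[
h(t^*)\ge(\ell-6)\ln2-\frac\ell4\ge\frac\ell4.
\]
By \eqref{eq:params}, it follows that
\[
\frac{h(0)}{h(t^*)}\le\frac{4\ln n}\ell\le\frac1{\sqrt\eta}\le e^\Lambda.
\]
Let $t_k=kt^*/\Lambda$. Then there is a $k\in[\Lambda]$ with $h(t_{k-1})\le e\cdot h(t_k)$. By convexity,
\[
-\frac{Z'(t_k)}{Z(t_k)}=-h'(t_k)\le\frac{h(t_{k-1})-h(t_k)}{t^*/\Lambda}\le\frac{2\Lambda\,h(t_k)}{t^*}=\frac{8\Lambda\lambda}\ell\,h(t_k).
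\]

Apply Lemma~\ref{lem:heat} at time $t_k$. The resulting set satisfies $0<\mu(S)\le e^{-h(t_k)}<1$ and
\[
\frac{\cut(S)}{\mu(S)}\le\frac{38400\,\Lambda\sqrt\eta}\ell\,h(t_k)\le\frac{\ln(1/\mu(S))}{5\ln n},
\]
where we used $\ell\ge2\cdot10^5\Lambda\sqrt\eta\ln n$. Thus $(S,U\setminus S)$ is a sparse split. The algorithm tries all $k\in[\Lambda]$.
\end{proof}

\subsection{Finishing Theorems~\ref{thm:tradeoff} and~\ref{thm:ratio}}\label{sec:finish}

We now combine the two rounding procedures.

\begin{proof}[Proof of Proposition~\ref{prop:split}]
The relaxation has polynomial size. Compute a feasible solution whose objective is within $\eta/2$ of the optimum. If its objective exceeds $\eta$, then $\fas(U)>\frac\eta2w(U)$ by Lemma~\ref{lem:relaxation}, and we report this. Otherwise, we apply Proposition~\ref{prop:oriented} if $\Psi\ge200\sqrt\eta$, and Proposition~\ref{prop:sparse} if not.
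\end{proof}

\begin{remark}[Numerical Precision]
We have described the algorithm in exact arithmetic, but polynomially many bits suffice. The relaxation is bounded. Once the entries fixed by (R1) and (R3) are eliminated, it has an explicit interior point: take $A_r=0$, and let the free off-diagonal entries of $C_r$ equal $2^{-\ell}(1-\frac r{\ell+1})$. So the ellipsoid method returns an exactly feasible rational solution of the required accuracy.

Both rounding procedures have room for exponentially small errors. The first has expected margin $\sqrt\eta/(4\ell)$, and the second achieves the constant $1/5$ where $1/4$ is needed. For the same reason, we may run both and test their outputs against Definition~\ref{def:split}, instead of comparing $\Psi$ with the threshold.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Run the algorithm of Proposition~\ref{prop:recursion} with $\eta=8\eps\le10^{-6}$. Its output always has value at least $1/2$. If $\val(G)\ge1-\eps$, then $\fas(V)\le\eta/8$. So with probability at least $1-2^{-n}$,
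\[
\val(G;\pi)\ge\frac12+\frac\gamma4=\frac12+\frac1{4000\,\ell\Lambda}.
\]
By \eqref{eq:params}, $\Lambda\le\ln(1/\eps)$ and $\ell\le10^6\ln(1/\eps)(1+\sqrt\eps\ln n)$. The theorem follows with $c=10^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Instances of bounded size can be solved exactly, so assume that $n$ is large. Apply Theorem~\ref{thm:tradeoff} with
\[
\eps=(\ln n)^{-2/3}(\ln\ln n)^{-4/3}.
\]
If $\val(G)<1-\eps$, then the ratio achieved is at least $\frac1{2(1-\eps)}\ge\frac12+\frac\eps2$.

Suppose instead that $\val(G)\ge1-\eps$. We have $\ln(1/\eps)\le2\ln\ln n$ and $\sqrt\eps\ln n\ge1$. So with probability at least $1-2^{-n}$,
\[
\val(G;\pi)\ge\frac12+\frac c{8(\ln\ln n)^2\sqrt\eps\,\ln n}=\frac12+\frac{c\,\eps}8.
\]
Since $\val(G)\le1$, the ratio is $\frac12+\Omega(\eps)$ in both cases.
\end{proof}

\end{document}
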